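\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\let\div\relax
\DeclareMathOperator\div{div}
\DeclareMathOperator\Id{Id}
\DeclareMathOperator\id{id}
\newcommand\T{\mathbb T}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\PP{\mathbb P}
\newcommand\Rey{\mathrm{Re}}
\newcommand\eps{\varepsilon}
\newcommand\br[1]{\langle #1\rangle}

\title[Instantaneous blowup with weak dissipation]{Instantaneous blowup and sharp non-uniqueness for the hypodissipative Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

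\begin{abstract}
We prove that instantaneous blowup occurs for the Navier--Stokes equations on $\T^d$, $d\ge2$, with dissipation $(-\Delta)^\alpha$, for every $0<\alpha<1$. Without any force, each smooth datum has infinitely many global weak solutions that are smooth for $t>0$ and whose energy tends to infinity as $t\to0+$. This remains true for dissipations that are barely stronger than logarithmic. We also construct solutions from rest whose $L^\infty$ norm blows up like $t^{-\beta}$, for any $\max\{0,1-\frac1{2\alpha}\}<\beta<\frac12$. They have a smooth force, which is zero if $\beta>\frac14$. Hence the endpoint Ladyzhenskaya--Prodi--Serrin exponent is sharp for $\frac12<\alpha<1$, and is sharp for the unforced equations when $\frac23\le\alpha<1$. The solutions come from an inverse cascade of waves with unbounded Reynolds numbers. Each wave is an exact solution, constructed in coordinates that follow its own mean flow.
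\end{abstract}

\maketitle

\begingroup
\setlength{\parskip}{0pt}
\tableofcontents
\endgroup

\section{Introduction}

We study the hypodissipative Navier--Stokes equations
\begin{equation}\label{nse}
\begin{split}
\partial_tu+Lu+\div(u\otimes u)+\nabla\pi&=f,\\
\div u&=0
\end{split}
\end{equation}
on $\T^d=(\R/2\pi\Z)^d$, $d\ge2$, for a velocity $u$ and a pressure $\pi$. The force $f$ is always smooth, and it is zero unless it is mentioned. The main example of dissipation is $L=(-\Delta)^\alpha$ with $0<\alpha<1$. More generally we take $L=\phi(-\Delta)$, where
\begin{equation}\label{phi}
\phi(r)=\int_{(0,\infty)}(1-e^{-r\sigma})\,\mu(d\sigma),\qquad \lim_{r\to\infty}\frac{\phi(r)}{\log r}=\infty,
\end{equation}
and $\mu$ is a positive measure with $\int\min\{1,\sigma\}\,\mu(d\sigma)<\infty$. Besides $r^\alpha$, this class contains symbols that grow like $r/\log r$ and like $(\log r)^{1+c}$, $c>0$. The growth condition in \eqref{phi} says exactly that $e^{-tL}$ maps distributions to smooth functions for all $t>0$.

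\begin{definition}\label{def:weak}
Let $u_0$ be a divergence-free distribution. A divergence-free field $u\in L^2([0,T]\times\T^d)$ is a weak solution of \eqref{nse} with datum $u_0$ if
\[
\br{u_0,\psi(0)}+\int_0^T\!\!\int_{\T^d}u\cdot(\partial_t\psi-L\psi+u\cdot\nabla\psi)+f\cdot\psi\,dx\,dt=0
\]
for all smooth divergence-free $\psi$ with $\psi(T)=0$.
\end{definition}

We call a solution \emph{classical} on a time interval if it is smooth there in $(t,x)$. A weak solution with a smooth datum \emph{blows up instantaneously} if it is classical on $(0,T]$ and unbounded as $t\to0+$. Such a solution differs from the local classical solution with the same datum. This phenomenon was discovered for $L=-\Delta$ by Cheskidov, Dai and Palasek \cite{CDP}. Their construction depends on the strength of the Laplacian, which damps every wave in the solution within a bounded number of its own turnover times. We ask whether the phenomenon survives for weaker dissipation, and at what rate.

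For $L=(-\Delta)^\alpha$ the unforced equations are invariant under
\[
u(t,x)\mapsto\lambda^{2\alpha-1}u(\lambda^{2\alpha}t,\lambda x).
\]
When $\alpha>\frac12$, the endpoint Ladyzhenskaya--Prodi--Serrin space and the critical (Type~I) blowup rate are therefore
\[
L^{q_\alpha}_tL^\infty_x\quad\text{and}\quad t^{-1/q_\alpha},\qquad\text{where }q_\alpha=\frac{2\alpha}{2\alpha-1}.
\]
Note that $q_\alpha>2$ for $\alpha<1$.

\subsection{Main results}

The first result gives instantaneous blowup for all the dissipations above. It applies to data of the form
\begin{equation}\label{data}
u_0=c+\PP\div R,\qquad c\in\R^d,\quad R\text{ a continuous symmetric matrix field},
\end{equation}
where $\PP$ is the Leray projection. Every smooth divergence-free field has this form. So does every divergence-free element of $B^{-\sigma}_{\infty,\infty}$ with $\sigma<1$: take $R=(\nabla+\nabla^T)\Delta^{-1}(u_0-c)$.

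\begin{theorem}\label{thm1}
Let $d\ge2$, let $\phi$ satisfy \eqref{phi}, and let $u_0$ be as in \eqref{data}. Let $V$ be any classical solution of the unforced system \eqref{nse} on $[0,T]$ with mean $c$, and let $\eta\in(0,T)$, $n\in\mathbb N$. Then the unforced system has a weak solution $u$ with datum $u_0$ such that:
\begin{enumerate}[1.]
\item $u$ is classical on $(0,T]$, and $u\in L^2([0,T];L^\infty)$;
\item $\|u(t)\|_{L^2}\to\infty$ as $t\to0+$;
\item $\|u(t)-V(t)\|_{H^n}\le\eta$ for all $t\in[\eta,T]$.
\end{enumerate}
Moreover, $u_0$ has infinitely many weak solutions that satisfy items 1 and 2 and are classical on all of $(0,\infty)$.
\end{theorem}

The blowup can be moved to any time $T_*$ in the lifespan of a classical solution, by following that solution up to $T_*$ and applying the theorem there. The second result prescribes the blowup rate.

\begin{theorem}\label{thm2}
Let $d\ge2$, $L=(-\Delta)^\alpha$ with $0<\alpha<1$, and
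\[
\max\Big\{0,1-\frac1{2\alpha}\Big\}<\beta<\frac12.
\]
There exist $T>0$, a force $f\in C^\infty([0,T]\times\T^d)$ vanishing to infinite order at $t=0$, and a weak solution $u$ of \eqref{nse} with datum $0$, classical on $(0,T]$, such that
\[
\sup_{0<t\le T}t^\beta\|u(t)\|_{L^\infty}<\infty,\qquad \limsup_{t\to0+}t^\beta\|u(t)\|_{L^\infty}>0.
\]
If $\beta>\frac14$, one can take $f=0$.
\end{theorem}

\begin{corollary}\label{cor}
Let $L=(-\Delta)^\alpha$ with $\frac12<\alpha<1$, and let $q\ge2$. The following statement is true if and only if $q\ge q_\alpha$: every weak solution in $L^q_tL^\infty_x$ with smooth datum and smooth force agrees with the classical solution while the latter exists. For $\frac23\le\alpha<1$ the same equivalence holds for the unforced system.
\end{corollary}

The closest earlier work is \cite{CDP}, where instantaneous Type~I blowup is obtained for $\alpha=1$. It builds on the constructions of Coiculescu and Palasek \cite{CP} and Palasek \cite{Pa}, in which the Reynolds stress of a decaying wave acts on a wave of much lower frequency. We use this mechanism too. For $\alpha>1$, Chen, Liu and Yin \cite{CLY} constructed non-unique solutions, smooth for $t>0$, from rough data. They asked for an example with $\frac12<\alpha<1$ and large data in $\dot B^{1-2\alpha}_{\infty,\infty}$. Theorem \ref{thm1} gives non-unique solutions, smooth for $t>0$, from every such datum, although we do not claim that they stay bounded in that space. For the Laplacian, $L^2_tL^\infty_x$ is a uniqueness class \cite{CL}. Item 1 shows that this fails after a logarithmic weakening of the dissipation.

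For $\alpha<1$, convex integration gives non-unique Leray--Hopf solutions from rough data when $\alpha<\frac13$ \cite{CDD,DR}, and non-unique weak solutions in $C_tL^2_x$ in the whole range \cite{LQ}. See also \cite{CH} for mild solutions of negative regularity. These constructions do not give smoothness at positive times. The examples in \cite{AC,MS} come from unstable vortices and use forces that are singular at $t=0$. Sharpness of the exponent $q_\alpha$ without force was proved for $\alpha=1$ by Cheskidov and Luo \cite{CL}, and hyperdissipative versions are in \cite{LQZZ,DL}. To our knowledge, Corollary \ref{cor} is the first sharpness result at this endpoint for $\alpha<1$ with smooth data and smooth or zero force.

We do not reach the Type~I rate itself, and we do not remove the force when $\beta\le\frac14$. Thus for $\frac12<\alpha<\frac23$ our unforced examples cover only $q<4$. Nor do we address the conjecture in \cite{CDP2} on instantaneous blowup with bounded energy.

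\textbf{Organization of the paper.} Section \ref{sec:notation} fixes notation and Section \ref{sec:idea} explains the construction. Section \ref{sec:block} constructs a single wave, which is the main step for both theorems. For Theorem \ref{thm2}, the waves are chained together in Section \ref{sec:principal} and the jumps between them are removed in Section \ref{sec:pert}. The proofs are completed in Section \ref{sec:proof}.

\section{Notations}\label{sec:notation}

We write $\|\cdot\|_{L^q}$ for Lebesgue norms on $\T^d$ and $\hat g$ for Fourier coefficients. The projection $\PP$ is the identity on the zero mode. Matrices carry the operator norm, and $(\nabla g)_{ij}=\partial_jg_i$.

A \emph{weight} is an even subadditive function $w:\Z^d\to[0,\infty)$ with $w(0)=0$. It defines the Banach algebra norm
\[
\|g\|_w=\sum_\xi e^{w(\xi)}|\hat g(\xi)|.
\]
The weight $\xi\mapsto w(\xi)+c|\xi|$ is denoted by $w+c|\cdot|$.

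The function $\phi$ is increasing and concave with $\phi(0)=0$, hence subadditive. By dominated convergence, $\phi(r)=o(r)$ as $r\to\infty$. We also have
\begin{equation}\label{concave}
\min\{1,c\}\le\frac{\phi(cr)}{\phi(r)}\le\max\{1,c\},\qquad \int\min\{1,r\sigma\}\,\mu(d\sigma)\le2\phi(r).
\end{equation}

Since $L$ is a nonnegative Fourier multiplier, the energy method for the Euler equations \cite[Chapter 3]{MB} applies to \eqref{nse}. A smooth datum has a unique local classical solution, and all its $H^n$ norms are controlled as long as $\int\|\nabla u\|_{L^\infty}dt$ is.

\section{Main ideas of the construction}\label{sec:idea}

\subsection{Geometric lemmas}

Each of our waves produces a stress of rank one. As in Nash's iteration \cite{Na}, we use one direction at a time. The following two identities are checked by expanding the tensor products.

\begin{lemma}\label{geo1}
Let $R$ be a symmetric matrix with $|R|\le r$. Let $\mathbf e_i$ be the standard basis and $p_{ij}^\pm=(\mathbf e_i\pm\mathbf e_j)/\sqrt2$. Then
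\[
R+2dr\Id=\sum_i(2r+R_{ii})\,\mathbf e_i\otimes\mathbf e_i+\sum_{i<j}\sum_\pm(2r\pm R_{ij})\,p_{ij}^\pm\otimes p_{ij}^\pm,
\]
and all $d^2$ coefficients lie in $[r,3r]$.
\end{lemma}

\begin{lemma}\label{geo2}
Let $\nu,p$ be an orthonormal basis of $\R^2$ and $p'=(\pm\nu\pm p)/\sqrt2$. Then, for a sign $\sigma\in\{\pm1\}$,
\[
2\,p'\otimes p'=\Id+\sigma(\nu\otimes p+p\otimes\nu).
\]
\end{lemma}

\subsection{Heuristics of the construction}

Consider a wave
\[
Ae^{-t/\tau}a(x)\cos(\kappa\cdot x)\,p,\qquad p\perp\kappa,\quad N=|\kappa|,\quad \tau=1/\phi(N^2),
\]
whose amplitude $a$ has frequency $\lambda\ll N$. While it decays, its Reynolds stress creates the velocity
\[
-\tfrac14A^2\tau\,\PP\div(a^2p\otimes p).
\]
The wave is itself the divergence of a stress of size $A/N$, so it can be created by a wave of still higher frequency. Repeating this infinitely often gives the inverse cascade of \cite{CDP}.

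The ratio of the two stresses is the Reynolds number $\Rey=AN\tau$. If $A^2\tau\sim1$, then $\Rey\sim N^{1-\alpha}$. This is bounded for the Laplacian and large for $\alpha<1$. A sinusoidal shear at large Reynolds number is unstable \cite{MeS}, and the available stability estimate loses a factor $e^{C\Rey}$. An approximate solution with polynomially small errors is then of no use.

The instability at frequency $\xi$ \emph{along} the wave fronts, however, should grow only by $e^{CA\tau|\xi|}$. Analytic amplitudes can absorb this growth if
\[
\eps=A\tau\lambda\ll1,
\]
however large $\Rey$ is. The same structure underlies the analytic theory of the hydrostatic Euler equations \cite{KTVZ}. To exploit it, we treat $\theta=\kappa\cdot x$ as an independent variable, as in nonlinear geometric optics \cite{JMR}.

One large term remains, because the mean flow created by the wave can move the fronts by many wavelengths; compare \cite{Ch}. We remove it by passing to coordinates that follow the unknown mean flow, in the spirit of \cite{AM}. The dissipation then has variable coefficients, and it is controlled in Lemma \ref{le-diss}. The resulting system is solved by contraction, in Fourier norms of the type used by Duchon and Robert \cite{DuR}.

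The coordinates stay close to the identity up to time $K\tau$ if $K\eps^2\ll1$. By then the wave has decayed by a factor $e^{-K/2}$. This remnant can always be absorbed in a smooth force. To dispense with the force, we need $K$ to be much larger than the Reynolds number of the wave that has just been created. This is the origin of the condition $\beta>\frac14$.

\section{Building blocks}\label{sec:block}

\subsection{An exact decaying wave}

Fix $\kappa\in\Z^d\setminus\{0\}$ and put $N=|\kappa|$. Fix also a unit vector $p\perp\kappa$, numbers $\lambda\in[1,N]$, $A>0$, $K\ge1$, and a weight $w$. Define
\begin{equation}\label{param}
\begin{gathered}
\tau=\frac1{\phi(N^2)},\qquad \eps=A\tau\lambda,\qquad \Theta=\sup_{0\le r\le N}\frac{\tau\phi(r^2)}{1+r/\lambda},\\
\varpi=\eps+K\eps^2+K\Theta+e^{-K}.
\end{gathered}
\end{equation}
Taking $r=N$ in the supremum, and using \eqref{concave} for $r>N$, we find
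\begin{equation}\label{Theta}
\lambda/N\le2\Theta\le2\varpi,\qquad \tau\phi(r^2)\le2\Theta(1+r/\lambda)^2\quad\text{for all }r\ge0.
\end{equation}
We introduce the weights
\begin{equation}\label{weights}
w^+=w+3|\cdot|/\lambda,\qquad w^\sharp(\xi)=\min_{m\in\Z}\big(w^+(\xi-m\kappa)+3|m|\big).
\end{equation}
For a real amplitude $a$, we set
\begin{equation}\label{S}
S=AN^{-2}a(x)\sin(\kappa\cdot x)(\kappa\otimes p+p\otimes\kappa).
\end{equation}

\begin{proposition}\label{prop-wave}
For every $M\ge1$ there is $\varpi_0>0$ with the following property. Assume $\varpi\le\varpi_0$, $AN\tau\ge1$ and $0\le\delta\le1$. Let $a$, a divergence-free field $U$ and a matrix field $E$ be real and satisfy
\[
\|a\|_{w^+}\le M,\qquad\|U\|_{w^+}\le M\eps A,\qquad\|E\|_{w^\sharp}\le\delta A/N.
\]
Then the unforced system \eqref{nse} has a classical solution on $[0,K\tau]$ with
\[
u(0)=U+\PP\div(S+E),
\]
and the following hold for all $j\ge0$.
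\begin{enumerate}[(i)]
\item At the final time,
\[
u(K\tau)=e^{-K\tau L}U+\PP\div\big(-\tfrac14A^2\tau\,a^2p\otimes p+E_{\rm out}\big)+\ell,
\]
where $\|E_{\rm out}\|_w\lesssim(\delta+\varpi)A^2\tau$ and $\|\nabla^j\ell\|_{L^\infty}\lesssim AN^je^{-K/2}$.
\item $\|\nabla^ju(t)\|_{L^\infty}\lesssim A\big(N^je^{-t/(2\tau)}+\eps\lambda^j\big)$.
\item There are diffeomorphisms $\Phi_t$ of $\T^d$, with $\Phi_0=\id$, such that
\[
\big|u(t,\Phi_t(y))-Ae^{-t/\tau}a(y)\cos(\kappa\cdot y)p\big|\lesssim A\big((\delta+\varpi)e^{-t/(2\tau)}+\eps\big).
\]
\end{enumerate}
The number $\varpi_0$ depends only on $d,M$, and the implicit constants only on $d,M,j$.
\end{proposition}

No upper bound on $AN\tau$ is required. The rest of this section proves the proposition.

\subsection{The profile equations}

We use the time $s=t/\tau\in[0,K]$ and profiles $g(s,y,\theta)$ with $(y,\theta)\in\T^d\times\T$. Write $\bar g$ for the average in $\theta$, and $\tilde g=g-\bar g$. For a frequency $\zeta=(\xi,m)\in\Z^d\times\Z$, put
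\[
\zeta_\kappa=\xi+m\kappa,\qquad\br\zeta=1+|m|+|\xi|/\lambda,
\]
so that $|\zeta_\kappa|\le N\br\zeta$. On profiles, $\nabla_\kappa$, $\PP_\kappa$ and $L_\kappa$ denote the symbols of $\nabla$, $\PP$ and $L$ evaluated at $\zeta_\kappa$. Thus $\nabla_\kappa=\nabla_y+\kappa\partial_\theta$. Under any restriction $\theta=\kappa\cdot y+\theta_0$, these operators become $\nabla$, $\PP$ and $L$. Set
\[
D=A\tau\nabla_\kappa=(\eps/\lambda)\nabla_\kappa.
\]

Let $H(s,y)$ be a small matrix field, independent of $\theta$, and let $F=\Id+H$. With $G_\sigma$ the heat kernel on $\R^d$ and $H_\omega(y)=\int_0^1H(y+r\omega)\,dr$, define
\begin{equation}\label{LH}
L_Hg=\int\!\!\int_{\R^d}\big(g(y,\theta)-g(y+\omega,\theta+\kappa\cdot\omega)\big)\,G_\sigma(\omega+H_\omega(y)\omega)\,d\omega\,\mu(d\sigma).
\end{equation}
Suppose that $F=\nabla\Phi$ for a volume-preserving diffeomorphism $\Phi$. Then $\omega+H_\omega\omega=\Phi(y+\omega)-\Phi(y)$. Since $L=\int(1-e^{\sigma\Delta})\,\mu(d\sigma)$, a change of variables shows that $L_H$ restricts to the operator $g\mapsto(L(g\circ\Phi^{-1}))\circ\Phi$.

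The unknowns are $H$ and a vector profile $z=\PP_\kappa z$. They determine
\[
v=J_Hz\coloneqq\sum_{j\ge0}\big(-\PP_\kappa(F^TF-\Id)\big)^jz,
\]
which satisfies $\PP_\kappa v=v$ and $\PP_\kappa(F^TFv)=z$. The profile equations are
\begin{equation}\label{profile}
\begin{split}
\partial_sH&=Q\coloneqq D(F\bar v),\\
(\partial_s+\tau L_\kappa)z&=-\mathcal M_Hz+\PP_\kappa\big(Q^TFv-F^T(\tilde v\cdot D)(Fv)\big),
\end{split}
\end{equation}
with $H(0)=0$ and $z(0)=z_0$, where
\[
\mathcal M_Hz=\tau\PP_\kappa\big(F^TL_H(FJ_Hz)\big)-\tau L_\kappa z.
\]
The operators $J_H$ and $\mathcal M_H$ commute with averaging in $\theta$.

\begin{lemma}\label{le-euler}
Let $(H,z)$ be a smooth real solution of \eqref{profile} with $H$ small. Put
\[
h=A\tau\int_0^sF\bar v\,ds',\qquad\Phi=\id+h.
\]
Then $\Phi(s,\cdot)$ is a volume-preserving diffeomorphism, and for each $\theta_0\in\T$ the formula
\begin{equation}\label{utheta}
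u^{\theta_0}(\tau s,\Phi(s,y))=A\,(Fv)(s,y,\kappa\cdot y+\theta_0)
\end{equation}
defines a classical solution of the unforced system \eqref{nse}.
\end{lemma}

\begin{proof}
The first equation gives $\nabla h=H$, so $\Phi$ is a diffeomorphism with $\nabla\Phi=F$. Since $F$ is a gradient, the same equation reads $\partial_sF=A\tau(\bar v\cdot\nabla F+F\nabla\bar v)$. As $\div\bar v=0$, the function $\det F$ solves a transport equation, and therefore $\det F=1$. Hence $u^{\theta_0}$ is the push-forward of a divergence-free field by a volume-preserving map, and is divergence-free.

The velocity of the fluid relative to the coordinates is $F^{-1}(AFv-\partial_t\Phi)=A\tilde v$. Thus, with $u=u^{\theta_0}$, the field $(\partial_tu+u\cdot\nabla u+Lu)\circ\Phi$ is the restriction of $A\tau^{-1}X$, where
\[
X=\partial_s(Fv)+(\tilde v\cdot D)(Fv)+\tau L_H(Fv).
\]
Since $\partial_sz=\PP_\kappa(Q^TFv+F^T\partial_s(Fv))$, the second equation in \eqref{profile} says that $\PP_\kappa(F^TX)=0$. So the restriction of $F^TX$ is a gradient in $y$. By the chain rule, $\partial_tu+u\cdot\nabla u+Lu$ is a gradient in $x$.
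\end{proof}

\subsection{Estimates of the profile operators}

Let
\[
\rho(s)=1+\tfrac12e^{-s/2}+\tfrac12(1-s/K),
\]
so that $1\le\rho\le2$ and $-\rho'=\frac14e^{-s/2}+\frac1{2K}$. Define
\[
\Omega(s,\zeta)=e^{w(\xi)+\rho(s)\br\zeta},\qquad\Gamma(s,\zeta)=\tau\phi(|\zeta_\kappa|^2)+|\rho'(s)|\br\zeta.
\]
For profiles whose Fourier coefficients are continuous in $s\in[0,K]$, set
\[
\|g\|_{X_j}=\sum_\zeta\br\zeta^j\sup_s\,\Omega|\hat g|,\qquad\|g\|_Y=\sum_\zeta\br\zeta\sup_s\frac{\Omega|\hat g|}{\Gamma}.
\]
The spaces $X_0$ and $X_1$ are algebras, because $\br{\zeta+\zeta'}$ is bounded by both $\br\zeta+\br{\zeta'}$ and $\br\zeta\br{\zeta'}$. The formula for $\rho'$ gives
\begin{equation}\label{Y}
\|g\|_Y\le\min\big\{2K\|g\|_{X_0},\ 4\|e^{s/2}g\|_{X_0}\big\}.
\end{equation}

\begin{lemma}\label{le-lin}
Let $\varpi$ be small. If $(\partial_s+\tau L_\kappa)z=g$ and $z(0)=z_0$, then
\[
\|\bar z\|_{X_1}\le\|\bar z_0\|_{X_1}+\|\bar g\|_Y,\qquad\|e^{s/2}\tilde z\|_{X_1}\le\|\tilde z_0\|_{X_1}+3\|e^{s/2}\tilde g\|_Y.
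\]
If $\partial_sH=Q$ and $H(0)=0$, then $\|H\|_{X_1}\le2K\|Q\|_{X_0}$.
\end{lemma}

\begin{proof}
At each frequency, Duhamel's formula gives
\[
(\Omega|\hat z|)(s)\le e^{-\int_0^s\Gamma}\,\Omega(0)|\hat z_0|+\int_0^se^{-\int_{s'}^s\Gamma}(\Omega|\hat g|)(s')\,ds'.
\]
Since $\int_0^se^{-\int_{s'}^s\Gamma}\Gamma(s')\,ds'\le1$, the first estimate follows. The last one follows in the same way with $|\rho'|\br\zeta$ in place of $\Gamma$.

The factor $e^{s/2}$ replaces $\Gamma$ by $\Gamma-\frac12$ in the exponentials. It is thus enough to show that $\Gamma\ge\frac34$ for $m\ne0$, since then $\Gamma-\frac12\ge\frac13\Gamma$. If $|\xi|\le N/8$, then $|\zeta_\kappa|\ge7N/8$, and $\Gamma\ge49/64$ by \eqref{concave}. If $|\xi|>N/8$, then $\Gamma\ge N/(16K\lambda)\ge1/(32\varpi)$ by \eqref{Theta}.
\end{proof}

The next lemma is the reason why the Reynolds number does not enter.

\begin{lemma}\label{le-hydro}
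If $\PP_\kappa v=v$, then $\|(\tilde v\cdot D)g\|_{X_0}\le2\eps\|\tilde v\|_{X_1}\|g\|_{X_1}$.
\end{lemma}

\begin{proof}
We have $(\xi+m\kappa)\cdot\hat v(\xi,m)=0$. Hence $|\kappa\cdot\hat v|\le|\xi||\hat v|$ for $m\ne0$, and $\|\kappa\cdot\tilde v\|_{X_0}\le\lambda\|\tilde v\|_{X_1}$. Now apply the algebra property of $X_0$ to
\[
(\tilde v\cdot D)g=(\eps/\lambda)\big(\tilde v\cdot\nabla_yg+(\kappa\cdot\tilde v)\partial_\theta g\big).\qedhere
\]
\end{proof}

\begin{lemma}\label{le-diss}
Assume $K\Theta\le1$. If $\|H\|_{X_1}$ and $\|H'\|_{X_1}$ are smaller than a dimensional constant, then
\[
\|\mathcal M_Hz-\mathcal M_{H'}z\|_Y\lesssim\|H-H'\|_{X_1}\|z\|_{X_1}.
\]
In particular $\|\mathcal M_Hz\|_Y\lesssim\|H\|_{X_1}\|z\|_{X_1}$.
\end{lemma}

\begin{proof}
\textbf{Step I: expansion in $H$.} For a small matrix $B$,
\[
\frac{G_\sigma(\omega+B\omega)}{G_\sigma(\omega)}=\exp\Big(-\frac{2\omega\cdot B\omega+B\omega\cdot B\omega}{4\sigma}\Big)=\sum_{j\ge0}\mathcal P_j\Big(\frac\omega{\sqrt\sigma}\Big)[B,\dots,B].
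\]
Here $\mathcal P_j(\omega)$ is a $j$-linear form that is even in $\omega$. Its norm is at most the coefficient of $r^j$ in $\exp((2r+r^2)|\omega|^2/4)$. Taking $r=\frac15$ gives $|\mathcal P_j(\omega)|\le5^je^{|\omega|^2/8}$.

Insert this expansion in \eqref{LH}. Let the $j$ copies of $H$ have frequencies $\eta_1,\dots,\eta_j$, let $g$ have frequency $\zeta$, and put
\[
\Sigma=|\zeta_\kappa|+|\eta_1|+\dots+|\eta_j|.
\]
The symbol of the $j$-th term is an average over $r\in[0,1]^j$ of
\[
\int\!\!\int G_\sigma(\omega)\,\mathcal P_j\Big(\frac\omega{\sqrt\sigma}\Big)\,(1-e^{i\zeta_\kappa\cdot\omega})\,e^{i\eta\cdot\omega}\,d\omega\,\mu(d\sigma),\qquad\eta=\sum_ir_i\eta_i.
\]
By evenness, the oscillating factor can be replaced by $\cos(\eta\cdot\omega)-\cos((\eta+\zeta_\kappa)\cdot\omega)$. Its modulus is at most $\min\{2,\Sigma^2|\omega|^2\}$. By \eqref{concave}, the symbol is bounded by $C5^j\phi(\Sigma^2)$.

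Now expand $F$ and $J_H$ as well. Every frequency at which $L_H$ is applied is a partial sum of $\zeta_\kappa,\eta_1,\dots,\eta_j$, and the symbol of $\PP_\kappa$ is bounded by one. The term of degree zero in $\mathcal M_Hz$ cancels. Thus $\mathcal M_Hz$ is a sum over $j\ge1$ of Fourier multipliers, $j$-linear in $H$ and linear in $z$, with symbols bounded by $C^j\tau\phi(\Sigma^2)$. The output frequency is $\zeta^+=\zeta+(\eta_1+\dots+\eta_j,0)$.

\textbf{Step II: comparison with the output frequency.} Let $r_0\ge r_1$ be the two largest of the numbers $|\zeta_\kappa|,|\eta_1|,\dots,|\eta_j|$. Then $r_0\le|\zeta^+_\kappa|+jr_1$, so $\Sigma\le|\zeta_\kappa^+|+2jr_1$ and
\[
\phi(\Sigma^2)\le2\phi(|\zeta^+_\kappa|^2)+8j^2\phi(r_1^2).
\]
Let $\Pi=\br\zeta\prod_i\br{(\eta_i,0)}$. At least one of $r_0,r_1$ is some $|\eta_i|$. If $r_1\le N$, this gives $\tau\phi(r_1^2)\le\Theta(1+r_1/\lambda)\le\Theta\Pi$. If $r_1>N$, it gives
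\[
\tau\phi(r_1^2)\le r_0r_1/N^2\le(\lambda/N)\Pi\le2\Theta\Pi.
\]
Since $\br{\zeta^+}\le\Pi$ and $|\rho'|\ge1/(2K)$, we conclude that
\[
\frac{\br{\zeta^+}\,\tau\phi(\Sigma^2)}{\Gamma(s,\zeta^+)}\le2\Pi+32j^2K\Theta\,\Pi\le34j^2\,\Pi.
\]
The function $\Omega$ is submultiplicative in $\zeta$. Hence the $j$-th multiplier maps $X_1^{j+1}$ to $Y$ with norm at most $34j^2C^j$. Summing over $j$ proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{prop-wave}}

\textbf{Step I: the initial profile.} For each frequency $\xi$ of $E$, choose a minimizer $m=m(\xi)$ in \eqref{weights}. Let $E^\uparrow$ be the real part of
\[
\sum_\xi\hat E(\xi)e^{i(\xi-m\kappa)\cdot y+im\theta}.
\]
Then $E^\uparrow(x,\kappa\cdot x)=E(x)$ and
\[
\sum_{\xi,m}e^{w^+(\xi)+3|m|}|\widehat{E^\uparrow}(\xi,m)|\le\delta A/N.
\]
Let $S^\uparrow$ be given by \eqref{S} with $\theta$ in place of $\kappa\cdot x$, and set
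\[
z_0=A^{-1}\big(U+\PP_\kappa\nabla_\kappa\cdot(S^\uparrow+E^\uparrow)\big).
\]
Since $\br\zeta^3\Omega(0,\zeta)\lesssim e^{w^+(\xi)+3|m|}$, the hypotheses control three powers of $\br\zeta$. The field $E^\uparrow$ contributes $O(\delta)$ to $\|\tilde z_0\|_{X_1}$ and $O(\delta\lambda/N)$ to $\|\bar z_0\|_{X_1}$. Here $\lambda/N\le\eps$, because $AN\tau\ge1$.

Next, $A^{-1}\nabla_\kappa\cdot S^\uparrow=a\cos\theta\,p+O(\lambda/N)$ in $X_1$. At the frequency $(\xi,\pm1)$, the relation $p\perp\kappa$ gives $|(\PP_\kappa-\Id)p|\le2|\xi|/N$. Therefore
\begin{equation}\label{z0}
\|\bar z_0\|_{X_1}\lesssim\eps,\qquad\|\tilde z_0-a\cos\theta\,p\|_{X_1}\lesssim\delta+\varpi.
\end{equation}

\textbf{Step II: the fixed point.} Given a real pair $(H,z)$, insert it in the right-hand sides of \eqref{profile}. Let $(H^*,z^*)$ solve the resulting linear equations with data $(0,z_0)$. Write
\[
x_1=\|H\|_{X_1},\qquad x_2=\|e^{s/2}\tilde z\|_{X_1},\qquad x_3=\eps^{-1}\|\bar z\|_{X_1},
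\]
and define $x_i^*$ in the same way. For small $x_1$ we have
\[
\|e^{s/2}\tilde v\|_{X_1}\lesssim x_2,\qquad\|\bar v\|_{X_1}\lesssim\eps x_3,\qquad\|Q\|_{X_0}\lesssim\eps^2x_3.
\]
Lemma \ref{le-hydro} then bounds the four nonlinear terms:
\begin{align*}
\|Q^TF\bar v\|_{X_0}&\lesssim\eps^3x_3^2,&\|e^{s}F^T(\tilde v\cdot D)(F\tilde v)\|_{X_0}&\lesssim\eps x_2^2,\\
\|e^{s/2}Q^TF\tilde v\|_{X_0}&\lesssim\eps^2x_2x_3,&\|e^{s/2}F^T(\tilde v\cdot D)(F\bar v)\|_{X_0}&\lesssim\eps^2x_2x_3.
\end{align*}
The first term is independent of $\theta$, and the two terms in the second line have zero average in $\theta$. We use the second bound in \eqref{Y} for the term that is quadratic in $\tilde v$, and the first bound for the others. With Lemmas \ref{le-lin} and \ref{le-diss}, this gives
\begin{equation}\label{map}
\begin{split}
x_1^*&\lesssim K\eps^2x_3,\\
\|e^{s/2}(\tilde z^*-e^{-s\tau L_\kappa}\tilde z_0)\|_{X_1}&\lesssim x_1x_2+\eps x_2^2+K\eps^2x_2x_3,\\
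x_3^*&\lesssim1+x_2^2+x_1x_3+K\eps^2x_3^2.
\end{split}
\end{equation}
Choose constants $C_2\ge\|\tilde z_0\|_{X_1}+1$, then $C_3\gg1+C_2^2$, and then $C_1\gg C_3$, all depending only on $d,M$. For small $\varpi$, the closed set
\[
\{x_1\le C_1\varpi,\quad x_2\le C_2,\quad x_3\le C_3\}
\]
is mapped into itself.

Let $d_1,d_2,d_3$ be the three norms of the difference of two elements of this set. The same multilinear estimates give
\begin{align*}
d_1^*&\lesssim\varpi(d_1+d_2+d_3),\\
d_2^*&\lesssim d_1+\varpi(d_2+d_3),\\
d_3^*&\lesssim d_1+d_2+\varpi d_3.
\end{align*}
The matrix of these inequalities is strictly triangular up to $O(\varpi)$, so its cube is $O(\varpi)$. Hence the third iterate of the map is a contraction, and the map has a fixed point. It is analytic in $(y,\theta)$, and smooth in $s$ by \eqref{profile}. Lemma \ref{le-euler} gives classical solutions $u^{\theta_0}$, and $u\coloneqq u^0$ has the required datum.

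\textbf{Step III: the shape of the wave.} By \eqref{concave},
\[
|1-\tau\phi(|\xi\pm\kappa|^2)|\le\big|1-|\xi\pm\kappa|^2/N^2\big|\lesssim(\lambda/N)\br{(\xi,\pm1)}^2.
\]
Thus $e^{-s}a\cos\theta\,p$ solves $(\partial_s+\tau L_\kappa)z=g$ with $\|e^sg\|_{X_0}\lesssim\varpi$. We combine this with Lemma \ref{le-lin}, \eqref{z0} and \eqref{map}, and obtain
\begin{equation}\label{shape}
\begin{gathered}
\|e^{s/2}(F\tilde v-e^{-s}a\cos\theta\,p)\|_{X_1}\lesssim\delta+\varpi,\\
\|F\bar v\|_{X_1}\lesssim\eps,\qquad\|h\|_{X_1}\lesssim A\tau K\eps\le\varpi/\lambda.
\end{gathered}
\end{equation}
This proves (iii).

Put $w'=w+|\cdot|/(2\lambda)$. Since $\rho\ge1$, Lemma \ref{le-comp} applies to $h$ at each time, and gives
\[
\Phi^{-1}=\id+g,\qquad\|g\|_{w'}\lesssim\varpi/\lambda.
\]
In particular $\|\nabla^j\Phi^{-1}\|_{L^\infty}\lesssim\lambda^{j-1}$ for $j\ge1$. Define the mean velocity
\[
W=\frac1{2\pi}\int_\T u^{\theta_0}\,d\theta_0=A(F\bar v)\circ\Phi^{-1}.
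\]
By \eqref{utheta}, \eqref{shape} and the chain rule,
\[
\|\nabla^jW\|_{L^\infty}\lesssim A\eps\lambda^j,\qquad\|\nabla^j(u-W)\|_{L^\infty}\lesssim AN^je^{-s/2}.
\]
This proves (ii), and also the bound on $\ell\coloneqq(u-W)(K\tau)$.

\textbf{Step IV: the mean flow.} Let $\mathcal T$ be the average of $u^{\theta_0}\otimes u^{\theta_0}$ over $\theta_0$, that is,
\[
\mathcal T=A^2\big(F\bar v\otimes F\bar v+\overline{F\tilde v\otimes F\tilde v}\big)\circ\Phi^{-1}.
\]
From \eqref{shape} and Lemma \ref{le-comp},
\begin{equation}\label{stress}
\big\|\mathcal T-\tfrac12A^2e^{-2s}a^2p\otimes p\big\|_{w'}\lesssim A^2\big((\delta+\varpi)e^{-s}+\eps^2\big).
\end{equation}
Averaging \eqref{nse} over $\theta_0$ gives $\partial_tW+LW+\PP\div\mathcal T=0$, with $W(0)=U+\PP\div\overline{E^\uparrow}$. Hence the identity in (i) holds with
\[
E_{\rm out}=e^{-K\tau L}\overline{E^\uparrow}-\int_0^{K\tau}e^{-(K\tau-t)L}\mathcal T\,dt+\tfrac14A^2\tau\,a^2p\otimes p.
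\]
The first term has $w$-norm at most $\delta A/N\le\delta A^2\tau$. By \eqref{Theta},
\[
\|(1-e^{-tL})\mathcal T\|_w\lesssim K\Theta\|\mathcal T\|_{w'}\qquad\text{for }t\le K\tau,
\]
so the semigroup can be dropped from the integral at a cost $O(\varpi A^2\tau)$. Finally, we integrate \eqref{stress} and use $\int_0^K\frac12e^{-2s}ds=\frac14(1-e^{-2K})$. This yields $\|E_{\rm out}\|_w\lesssim(\delta+\varpi)A^2\tau$. \qed

\section{The principal part of the solution}\label{sec:principal}

In this section and the next, $d=2$, $L=(-\Delta)^\alpha$, and $\beta$ is as in Theorem \ref{thm2}. Implicit constants may depend on $\alpha,\beta$ and the order of differentiation, but not on $k$.

\subsection{Frequency scales}

Put
\[
\gamma=2\alpha\beta\in\big(\max\{0,2\alpha-1\},\alpha\big),\qquad b=\frac{1-\gamma}{2(\alpha-\gamma)}>1,
\]
and define $c_*>0$ by $8c_*^{2(\alpha-\gamma)}=e^{-9}/4$. Let $N_0$ be a large integer and $\kappa_0=(N_0,0)$. For $k\ge1$, let $\kappa_k$ be the longest positive integer multiple of $(1,1)$ if $k$ is odd, and of $(1,0)$ if $k$ is even, such that
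\[
N_k\coloneqq|\kappa_k|\le c_*N_{k-1}^b.
\]
Then $\Lambda_k\coloneqq N_k/N_{k-1}\sim N_{k-1}^{b-1}$ is at least $2$ and grows doubly exponentially. Set
\[
p_k=\frac{\kappa_k^\perp}{N_k},\qquad\tau_k=N_k^{-2\alpha},\qquad A_k=N_k^\gamma=\tau_k^{-\beta},\qquad
K_k=\begin{cases}\Lambda_k^\alpha,&\beta>\frac14,\\ \Lambda_k^\gamma,&\beta\le\frac14.\end{cases}
\]
By the choice of $b$ and $c_*$,
\begin{equation}\label{ck}
c_k\coloneqq\frac{8A_{k-1}}{N_{k-1}A_k^2\tau_k}\quad\text{satisfies}\quad c_k\sim1,\qquad c_k\le e^{-9}/4.
\end{equation}
The Reynolds numbers are
\begin{equation}\label{Re}
\Rey_k\coloneqq A_kN_k\tau_k=N_k^{1+\gamma-2\alpha}\ge1,\qquad\Rey_k\sim\Lambda_{k+1}^{2(\alpha-\gamma)}.
\end{equation}

At level $k$ we use Proposition \ref{prop-wave} with $\lambda=N_{k-1}$. The quantities in \eqref{param} then satisfy
\[
\eps_k\sim A_{k-1}/A_k=\Lambda_k^{-\gamma},\qquad\Theta_k\le\Lambda_k^{-\min\{1,2\alpha\}}.
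\]
Since $\beta>\frac14$ is equivalent to $\alpha<2\gamma$, both choices of $K_k$ give
\begin{equation}\label{small}
\varpi_k\lesssim\Lambda_k^{-c}\qquad\text{for some }c>0.
\end{equation}
The constants in \eqref{ck}--\eqref{small} do not depend on $N_0$.

\subsection{The amplitudes}

Let $w_0=0$, and let $w_k=w_{k-1}^\sharp$ be given by \eqref{weights} with $\kappa=\kappa_k$ and $\lambda=N_{k-1}$. Let $\sigma_k$ be the sign from Lemma \ref{geo2} for $\nu=\kappa_{k-1}/N_{k-1}$, $p=p_{k-1}$ and $p'=p_k$. Define
\[
a_0=1,\qquad a_k=\big(1-\sigma_kc_k\,a_{k-1}\sin(\kappa_{k-1}\cdot x)\big)^{1/2}.
\]
Let $S_k$ be the tensor \eqref{S} built from $A_k,\kappa_k,p_k,a_k$.

\begin{lemma}\label{le-amp}
For all $k\ge1$ we have $\|a_k-1\|_{w_{k-1}+6|\cdot|/N_{k-1}}\le\frac12$ and
\begin{equation}\label{cascade}
-\tfrac14A_k^2\tau_k\,\PP\div(a_k^2\,p_k\otimes p_k)=\PP\div S_{k-1}.
\end{equation}
\end{lemma}

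\begin{proof}
Since $N_k\ge2N_{k-1}$, the definition of $w_k$ gives
\[
w_k(\xi\pm\kappa_k)+6|\xi\pm\kappa_k|/N_k\le w_{k-1}(\xi)+6|\xi|/N_{k-1}+9.
\]
If the bound holds for $a_k$, it follows that
\[
\|a_k\sin(\kappa_k\cdot x)\|_{w_k+6|\cdot|/N_k}\le2e^9.
\]
This inequality is also true for $k=0$. By \eqref{ck} and the binomial series, the bound then holds for $a_{k+1}$.

By Lemma \ref{geo2} and the definition of $c_k$, the tensor $-\frac14A_k^2\tau_ka_k^2p_k\otimes p_k$ is the sum of $S_{k-1}$, a constant matrix, and a scalar function times $\Id$. The last two are annihilated by $\PP\div$.
\end{proof}

\subsection{Estimates of the principal part}

\begin{proposition}\label{prop-chain}
If $N_0$ is large, there are classical solutions $u_k$ of the unforced system on $[0,K_k\tau_k]$, $k\ge1$, such that $u_k(0)\to0$ in distributions and, for all $j,n\ge0$,
\begin{gather}
\|\nabla^ju_k(t)\|_{L^\infty}\lesssim A_kN_k^je^{-t/(2\tau_k)}+A_{k-1}N_{k-1}^j,\label{upper}\\
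\|u_k(\tau_k)\|_{L^\infty}\ge A_k/10,\label{lower}\\
\|u_{k+1}(K_{k+1}\tau_{k+1})-u_k(0)\|_{H^n}\lesssim e^{-K_{k+1}/3}.\label{jump}
\end{gather}
\end{proposition}

\begin{proof}
We apply Proposition \ref{prop-wave} with $M=2$, $U=0$ and $w=w_{k-1}$. Lemma \ref{le-amp} gives the hypothesis on $a_k$. Suppose that $\|E_k\|_{w_k}\le\delta A_k/N_k$ with $\delta\le1$. By \eqref{ck} and \eqref{cascade}, the solution with datum $\PP\div(S_k+E_k)$ takes the value
\[
\PP\div(S_{k-1}+E_{k-1})+\ell_k
\]
at time $K_k\tau_k$, where
\[
\|E_{k-1}\|_{w_{k-1}}\le C_*(\delta+\varpi_k)A_{k-1}/N_{k-1}.
\]
The constant $C_*\ge1$ is independent of $k$ and $N_0$.

Put $\delta_k=\sum_{j>k}C_*^{j-k}\varpi_j$, so that $\delta_{k-1}=C_*(\delta_k+\varpi_k)$. By \eqref{small}, $\sup_k(\delta_k+\varpi_k)\to0$ as $N_0\to\infty$. Fix $m$, set $E_m=0$, and apply the preceding step for $k=m,m-1,\dots,1$ with $\delta=\delta_k$. This gives solutions $u_k^{(m)}$ with data $\PP\div(S_k+E_k)$.

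They satisfy \eqref{upper} by (ii). They satisfy \eqref{lower} by (iii) at $y=0$, because $a_k\ge\frac12$. For $k<m$ they satisfy \eqref{jump} by (i), because $K_{k+1}$ is comparable to a positive power of $N_{k+1}$. Moreover, the Fourier coefficient of $u_k^{(m)}(0)$ at $\xi$ is $O(|\xi|A_k/N_k)$.

All these bounds are uniform in $m$. By \eqref{upper} and the equation, a diagonal subsequence converges smoothly for each $k$ as $m\to\infty$. The limits have the stated properties, since $A_k/N_k\to0$.
\end{proof}

We now place these solutions one after another. Let
\[
t_k=\sum_{j>k}K_j\tau_j,\qquad I_k=[t_k,t_{k-1}).
\]
Since $K_j\tau_j\le\Lambda_j^{-\alpha}\tau_{j-1}$, we have $t_k\le\tau_k$ for large $N_0$. The principal part is
\[
P(t)=u_k(t-t_k)\qquad\text{for }t\in I_k.
\]
For $t\in I_k$ we have $t\le\tau_{k-1}$. So \eqref{upper} and \eqref{lower} give
\begin{equation}\label{rate}
\begin{gathered}
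\|P(t)\|_{L^\infty}\lesssim\tau_k^{-\beta}e^{-t/(2\tau_k)}+\tau_{k-1}^{-\beta}\lesssim t^{-\beta},\\
\|P(t_k+\tau_k)\|_{L^\infty}\ge\tfrac1{10}(t_k+\tau_k)^{-\beta}.
\end{gathered}
\end{equation}

\section{Construction of the perturbation}\label{sec:pert}

The field $P$ solves the unforced equations except for its jumps at the times $t_k$. We remove them by a perturbation that tends to zero at the initial time.

\begin{proposition}\label{prop-pert}
There exist $T>0$, a smooth force $f$ on $[0,T]\times\T^2$ vanishing to infinite order at $t=0$, and a classical solution $u$ of \eqref{nse} on $(0,T]$ such that
\[
\|u(t)-P(t)\|_{H^3}\to0\qquad\text{as }t\to0+.
\]
If $\beta>\frac14$, one can take $f=0$.
\end{proposition}

\begin{proof}
\textbf{The case $\beta>\frac14$.} Fix $n\ge3$. By \eqref{upper},
\[
\int_{I_k}\sum_{j=0}^nN_k^{-j}\|\nabla^{j+1}P\|_{L^\infty}\,dt\lesssim\Rey_k+\Rey_{k-1}\lesssim\Rey_k.
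\]
By Lemma \ref{le-stab}, small perturbations in $H^n$ are therefore amplified on $I_k$ by at most $CN_k^ne^{C\Rey_k}$. We have $K_{k+1}=\Lambda_{k+1}^\alpha$ and $2(\alpha-\gamma)<\alpha$. So \eqref{Re} shows that this factor is at most $e^{K_{k+1}/12}$ for $k\ge k_0(n)$.

Let $u^{(m)}$ be the unforced classical solution with $u^{(m)}(t_m)=P(t_m)$. We claim that, for $k_0(n)\le k\le m$, it exists on the closure of $I_k$ and
\begin{equation}\label{shadow}
\|(u^{(m)}-P)(t_k)\|_{H^n}\le e^{-K_{k+1}/4},\qquad\sup_{I_k}\|u^{(m)}-P\|_{H^n}\le e^{-K_{k+1}/6}.
\end{equation}
The first inequality is trivial for $k=m$. At any level it implies existence and the second inequality, by Lemma \ref{le-stab}. Then \eqref{jump} gives
\[
\|(u^{(m)}-P)(t_{k-1})\|_{H^n}\le e^{-K_{k+1}/6}+C_ne^{-K_k/3}\le e^{-K_k/4},
\]
after increasing $k_0(n)$, because $K_{k+1}/K_k\to\infty$. This proves the claim by downward induction.

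Let $T=t_{k_0(3)}$. On compact subsets of $(0,T]$, the solutions $u^{(m)}$ are bounded in $H^3$ for large $m$. For each $n$ they are also bounded in $H^n$ at the times $t_k$ with $k\ge k_0(n)$, and these bounds propagate up to time $T$. A subsequence therefore converges to a classical solution $u$ on $(0,T]$, and $u$ inherits \eqref{shadow}.

\textbf{The case $\beta\le\frac14$.} We glue consecutive solutions, as in \cite{Is}. Put $\vartheta_k=1/(A_kN_k)\le\tau_k$. By \eqref{upper}, on $[t_k,t_k+\vartheta_k]$ the hypothesis of Lemma \ref{le-stab} holds for $P$ with $N=N_k$ and $G\lesssim1$. By \eqref{jump}, for large $k$ the solution $P|_{I_{k+1}}$ extends classically to this interval. The extension has the form $P+g_k$, where
\[
\|g_k\|_{H^n}\lesssim_ne^{-K_{k+1}/4}\qquad\text{for all }n.
\]

Let $\chi$ be a smooth function on $[0,\infty)$ that equals $1$ near $0$ and vanishes on $[\frac12,\infty)$. Set $\chi_k(t)=\chi((t-t_k)/\vartheta_k)$, and define $u=P+\chi_kg_k$ on $I_k$ for large $k$. Then $u$ is smooth across each $t_k$. On $I_k$ it solves \eqref{nse} with
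\[
f=\chi_k'g_k-\chi_k(1-\chi_k)\div(g_k\otimes g_k).
\]
By the equation for $g_k$ and \eqref{upper}, each time derivative costs at most a fixed power of $N_k$. Hence every space-time derivative of $f$ is $O(e^{-K_{k+1}/5})$ on $I_k$. So $f$ extends smoothly to $t=0$ and vanishes there to infinite order.
\end{proof}

\section{Proof of main results}\label{sec:proof}

For Theorem \ref{thm1} we add one wave at a time, choosing its frequency after all the previous waves are fixed. In the next lemma, $d$ and $\phi$ are general and there is no force.

\begin{lemma}\label{le-one}
Let $V$ be a classical solution on $[0,T]$, let $a\not\equiv0$ be a real trigonometric polynomial, and let $p$ be a unit vector orthogonal to some $\kappa_*\in\Z^d\setminus\{0\}$. For any $\eta\in(0,T)$ and any integer $n>\frac d2+1$, there are a classical solution $V_+$ on $[0,T]$ and a smooth symmetric matrix field $R$ such that
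\begin{gather*}
V_+(0)=V(0)+\PP\div(a^2p\otimes p+R),\qquad\|R\|_{L^\infty}\le\eta,\qquad\|V_+(0)\|_{L^2}\ge\eta^{-1},\\
\|V_+-V\|_{L^2([0,T];L^\infty)}\le2\|a\|_{L^\infty},\qquad\sup_{[\eta,T]}\|V_+-V\|_{H^n}\le\eta.
\end{gather*}
\end{lemma}

\begin{proof}
Truncating the Fourier series of $V(0)$ changes it by the divergence of an arbitrarily small symmetric tensor. By Lemma \ref{le-stab}, it changes $V$ arbitrarily little in $C([0,T];H^n)$. The estimates below hold with room to spare, so we may assume that $V(0)$ is a trigonometric polynomial.

We use Proposition \ref{prop-wave} with $\kappa$ a large multiple of $\kappa_*$ and
\[
\lambda=1,\quad w=|\cdot|,\quad A=2\tau^{-1/2},\quad U=V(0)+\PP\div(a^2p\otimes p),\quad E=0,\quad\delta=0.
\]
Then $\eps=2\tau^{1/2}$ and $\eps A=4$, so $M$ is independent of $N$. Also $AN\tau=2N\tau^{1/2}\to\infty$, because $\phi(r)=o(r)$.

We can let $N\to\infty$ along a sequence for which $\Theta\lesssim\tau+N^{-1}$. This is clear if $\phi(r^2)/(1+r)$ is bounded. Otherwise there are arbitrarily large $r_*$ at which this function attains its maximum over $[0,r_*]$. Choosing $N\in[r_*/2,r_*]$ then gives $\Theta\le4/N$, by \eqref{concave}. Now take
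\[
K=\Big(\frac{\log N}{\tau+N^{-1}}\Big)^{1/2}.
\]
By \eqref{phi}, $K/\log N\to\infty$ and $K(\tau+N^{-1})\to0$. In particular $\varpi\to0$ and $K\tau\to0$.

Let $V_+$ be the solution given by the proposition. Its datum has the required form with $R=S$, and $\|S\|_{L^\infty}\lesssim A/N\to0$. By (iii) at $t=0$, we have $\|V_+(0)\|_{L^2}\to\infty$. By (iii) again,
\[
\|V_+\|_{L^2([0,K\tau];L^\infty)}\le\sqrt2\|a\|_{L^\infty}+C\big(\varpi+\eps K^{1/2}\big)=\sqrt2\|a\|_{L^\infty}+o(1).
\]
Since $A^2\tau=4$ and $AN^je^{-K/2}\to0$ for all $j$, item (i) gives $V_+(K\tau)\to V(0)$ in $H^n$. Also $V(K\tau)\to V(0)$. By Lemma \ref{le-stab}, $V_+$ extends to $[0,T]$, and
\[
\sup_{[K\tau,T]}\|V_+-V\|_{H^n}\to0.
\]
All the assertions follow for large $N$.
\end{proof}

\textbf{Proof of Theorem \ref{thm1}.}
We may assume $n>\frac d2+1$. Put $V_0=V$ and $s_0=\eta$. Since $V$ has mean $c$, we can write $u_0=V_0(0)+\PP\div R_0$ with $R_0$ continuous and symmetric. Fix $r_0>\|R_0\|_{L^\infty}$ and let $r_k=4^{-k}r_0$.

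Suppose that $s_k>0$ is given, and that $V_k$ is classical on $[0,T]$ with
\begin{equation}\label{ind}
u_0=V_k(0)+\PP\div R_k,\qquad\|R_k\|_{L^\infty}\le r_k,
\end{equation}
where $R_k$ is continuous and symmetric. Apply Lemma \ref{geo1} with $r=r_k$. Approximate the square roots of the $d^2$ coefficients uniformly by real trigonometric polynomials, and apply Lemma \ref{le-one} once for each of them. If all tolerances are small enough, we obtain a classical solution $V_{k+1}$ that satisfies \eqref{ind} at level $k+1$, together with
\begin{gather*}
\|V_{k+1}-V_k\|_{L^2([0,T];L^\infty)}\le4d^2r_k^{1/2},\\
\sup_{[s_k,T]}\|V_{k+1}-V_k\|_{H^{n+k}}\le2^{-k-1}\eta,\qquad\|V_{k+1}(0)\|_{L^2}>k+1.
\end{gather*}
By continuity, we can choose $s_{k+1}\in(0,s_k/2)$ with $\|V_{k+1}(s_{k+1})\|_{L^2}>k+1$.

The sequence $V_k$ converges in $L^2_tL^\infty_x$. It also converges in every Sobolev norm, locally uniformly on $(0,T]$. Its limit $u$ satisfies items 1 and 3. By \eqref{ind}, $V_k(0)\to u_0$ in distributions, so we may pass to the limit in Definition \ref{def:weak}. Thus $u$ is a weak solution with datum $u_0$. Finally, $\|u(s_k)\|_{L^2}\ge k-\eta$, and the energy of a classical solution is nonincreasing. This gives item 2.

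For the last assertion, note that a classical solution with mean $c$ satisfies
\[
\frac d{dt}\|u-c\|_{H^n}\le\big(C\|u-c\|_{H^n}-\phi(1)\big)\|u-c\|_{H^n}.
\]
It is therefore global once $\|u-c\|_{H^n}$ is small. Apply what we have proved to the solutions
\[
V=c+\epsilon\,e^{-\phi(1)t}\sin(x_1-c_1t)\,\mathbf e_2
\]
with $\epsilon=2^{-j}$, $j$ large, and $\eta\ll\epsilon e^{-\phi(1)T}$. The resulting weak solutions are global, and they are pairwise distinct at time $T$. \qed

\textbf{Proof of Theorem \ref{thm2}.}
Let $d=2$, and take $u$ and $f$ from Proposition \ref{prop-pert}. The two bounds on $t^\beta\|u(t)\|_{L^\infty}$ follow from \eqref{rate}. Since $\beta<\frac12$, we have $u\in L^2_tL^\infty_x$. By Propositions \ref{prop-chain} and \ref{prop-pert}, $u(t_k)\to0$ in distributions. Writing the weak formulation on $[t_k,T]$ and letting $k\to\infty$ shows that $u$ is a weak solution with datum $0$.

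For $d>2$, regard $u$ and $f$ as fields that are independent of $x_3,\dots,x_d$, with the remaining components equal to zero. \qed

\textbf{Proof of Corollary \ref{cor}.}
If $q<q_\alpha$, choose $\beta\in(1/q_\alpha,1/q)$ in Theorem \ref{thm2}. The resulting solution lies in $L^q_tL^\infty_x$ and is unbounded near $t=0$, so it differs from the classical solution. If $\alpha\ge\frac23$, then $\beta>1/q_\alpha\ge\frac14$, and the force can be taken to be zero.

The converse is the usual uniqueness argument. Let $u\in L^{q_\alpha}_tL^\infty_x$ be a weak solution, and let $U$ be the classical solution with the same datum and force. Put
\[
g(t)=\|u(t)-U(t)\|_{L^2},\qquad m(t)=\|u(t)\|_{L^\infty}+\|U(t)\|_{L^\infty}.
\]
The Fourier coefficients of $u-U$ satisfy Duhamel's formula. By Plancherel's theorem,
\[
g(t)\lesssim\int_0^t(t-t')^{-\frac1{2\alpha}}m(t')g(t')\,dt'\qquad\text{for a.e. }t.
\]
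We have $\frac1{2\alpha}=1-\frac1{q_\alpha}$ and $q_\alpha>2$. So the Hardy--Littlewood--Sobolev inequality gives
\[
\|g\|_{L^{q_\alpha}(0,T')}\lesssim\|m\|_{L^{q_\alpha}(0,T')}\|g\|_{L^{q_\alpha}(0,T')}.
\]
Hence $g=0$ on any initial interval on which the norm of $m$ is small. Finitely many repetitions give $u=U$. \qed

\appendix

\section{Two auxiliary lemmas}

\begin{lemma}[Composition]\label{le-comp}
Let $w$ be a weight, $w'=w+|\cdot|/(2\lambda)$ and $w''=w+|\cdot|/\lambda$. If $g_1,g_2$ are real vector fields with $\|g_i\|_{w'}\le1/(4\lambda)$, then
\begin{gather*}
\|\psi\circ(\id+g_1)\|_{w'}\le\|\psi\|_{w''},\\
\|\psi\circ(\id+g_1)-\psi\circ(\id+g_2)\|_{w'}\le4\lambda\|g_1-g_2\|_{w'}\|\psi\|_{w''}.
\end{gather*}
If $h$ is a real vector field with $\|h\|_{w''}\le1/(8\lambda)$, then $(\id+h)^{-1}=\id+g$ with $\|g\|_{w'}\le\|h\|_{w''}$.
\end{lemma}

\begin{proof}
Write $\psi\circ(\id+g_i)=\sum_\xi\hat\psi(\xi)e^{i\xi\cdot x}e^{i\xi\cdot g_i}$. In the algebra with norm $\|\cdot\|_{w'}$, the exponential series gives
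\[
\|e^{i\xi\cdot g_1}\|_{w'}\le e^{|\xi|/(4\lambda)},\qquad\|e^{i\xi\cdot g_1}-e^{i\xi\cdot g_2}\|_{w'}\le|\xi|e^{|\xi|/(4\lambda)}\|g_1-g_2\|_{w'}.
\]
Since $|\xi|\le4\lambda e^{|\xi|/(4\lambda)}$, both estimates follow. They show that $g\mapsto-h\circ(\id+g)$ is a contraction of the ball of radius $1/(4\lambda)$. Its fixed point gives the inverse.
\end{proof}

\begin{lemma}[Stability]\label{le-stab}
Let $n>\frac d2+1$ be an integer and $N\ge1$. Let $V$ be a classical solution of the unforced system on $[0,T]$ with
\[
\int_0^T\sum_{j=0}^nN^{-j}\|\nabla^{j+1}V\|_{L^\infty}\,dt\le G.
\]
There is $C=C(d,n)$ such that the following holds with $B=CN^ne^{C(G+T)}$. If $u(0)$ is smooth and divergence-free and $B\|u(0)-V(0)\|_{H^n}\le1$, then the classical solution $u$ exists on $[0,T]$, and
\[
\sup_{[0,T]}\|u-V\|_{H^n}\le B\|u(0)-V(0)\|_{H^n}.
\]
\end{lemma}

\begin{proof}
The difference $g=u-V$ solves
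\[
\partial_tg+Lg+\PP(V\cdot\nabla g+g\cdot\nabla V+g\cdot\nabla g)=0.
\]
Let $\mathcal E^2=\sum_{j\le n}N^{-2j}\|\nabla^jg\|_{L^2}^2$. In the energy estimate, $L$ has a good sign and the top-order transport terms vanish. We use the Leibniz rule for the terms containing $V$. For the last term we use the standard commutator bound
\[
\|[\nabla^j,g\cdot\nabla]g\|_{L^2}\lesssim\|\nabla g\|_{L^\infty}\|\nabla^jg\|_{L^2}.
\]
This gives
\[
\frac{d\mathcal E}{dt}\lesssim\Big(\sum_{j=0}^nN^{-j}\|\nabla^{j+1}V\|_{L^\infty}+\|\nabla g\|_{L^\infty}\Big)\mathcal E.
\]
We have $\mathcal E\lesssim\|g\|_{H^n}\lesssim N^n\mathcal E$, and $\|\nabla g\|_{L^\infty}\lesssim1$ as long as $\|g\|_{H^n}\le2$. Gr\"onwall's inequality and a continuity argument complete the proof.
\end{proof}

\end{document}
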